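\documentclass[a4paper,11pt,leqno]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbf E}
\newcommand{\Pb}{\mathbf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\nm}[1]{\|#1\|_{L^2}}

\title{Minimax rates for linear and quadratic functionals\\
of sparse vectors: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Collier, Comminges and Tsybakov determined the non-asymptotic minimax rates for
estimating the sum, the sum of squares and the Euclidean norm of a sparse
Gaussian mean. We give a short, self-contained proof of their result, for the
same estimators and all values of the parameters. The upper bounds follow from a
deterministic comparison between the error of a thresholding estimator and its
error on pure noise. The lower bounds follow from the Cauchy--Schwarz inequality
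and a prior whose likelihood ratio is a product of sample means. The constants
are explicit on the class of $s$-sparse vectors. One more lemma gives the rates
on $\ell_q$-balls, with constants independent of $q$.
\end{abstract}

\section{Introduction}

Suppose that we observe
\[
y_j=\theta_j+\sigma\xi_j,\qquad j=1,\dots,d,
\]
with independent $\mathcal N(0,1)$ errors $\xi_j$ and a known $\sigma>0$. The
quantities to be estimated are
\[
L(\theta)=\sum_{j=1}^d\theta_j,\qquad Q(\theta)=\sum_{j=1}^d\theta_j^2,
\qquad \sqrt{Q(\theta)}=\|\theta\|_2 .
\]
Let $B_0(s)$ be the set of vectors in $\mathbb R^d$ with at most $s$ non-zero
coordinates, and let $B_q(r)=\{\theta:\sum_j|\theta_j|^q\le r^q\}$ for $q>0$.
For a functional $T$ and a class $\Theta$, the minimax risk is
\[
R_T^*(\Theta)=\inf_{\hat T}\sup_{\theta\in\Theta}\E_\theta(\hat T-T(\theta))^2 .
\]
Throughout, $c$ and $C$ are positive absolute constants that may change between
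occurrences, and $X\sim\mathcal N(0,1)$. For an integer $n\ge1$ we put
\[
\Lambda_n=\log(1+d/n^2),\qquad
b_n=\begin{cases} n\Lambda_n&\text{if } n<\sqrt d,\\
\sqrt d&\text{if } n\ge\sqrt d.\end{cases}
\]

\smallskip

Cai and Low \cite{CL04} found $R_L^*(B_0(s))$ up to a logarithmic factor for $s$
below a power $d^a$, $a<1/2$, and Baraud \cite{Baraud} studied the related
testing problem. The exact orders of the three minimax risks are due to Collier,
Comminges and Tsybakov \cite{CCT}. Their lower bounds use a uniformly random
support. The overlap of two such supports is hypergeometric; it is compared with
a binomial variable through a result of Aldous \cite{Aldous}, and the method of
fuzzy hypotheses concludes. The same prior is used in later work, for example
\cite{KG}. Priors with independent coordinates, as in \cite{CMS,XH}, avoid the
overlap, but then the sparsity and the value of the functional are random and
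must be controlled. The upper bounds in \cite{CCT} split the error into three
sums according to the true and the selected supports, and use two-sided bounds
on Mills' ratio. The norm requires a further case analysis, and the
$\ell_q$-balls require Taylor expansions of truncated Gaussian integrals.

\smallskip

We prove the main result of \cite{CCT}, namely the rates on $B_0(s)$ and the
optimality of the thresholding estimators (Theorems~\ref{tL}, \ref{tQ}
and~\ref{tN} below), without any of these tools. The key point is that
thresholding removes a \emph{bounded} function of each observation. So, for every
realization of the noise, changing one coordinate of $\theta$ changes the error
by a bounded amount, apart from an explicit linear term in the case of $Q$.
This reduces all three upper bounds to one variance computation at $\theta=0$.
For the lower bounds we place one spike in each of several disjoint blocks. The
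sparsity and the functionals are then constant under the prior, and the
likelihood ratio factorizes. The same arguments give the rates on $B_q(r)$
(Theorems~\ref{tLq}, \ref{tQq} and~\ref{tNq}). We do not revisit the sections of
\cite{CCT} on unknown $\sigma$ and on testing.

\smallskip

The rates and the estimators are those of \cite{CCT}, and several of our
ingredients are also borrowed. Lemma~\ref{lCS} is the Chapman--Robbins argument
\cite{CR}, in the form of the constrained risk inequality of Brown and Low
\cite{BL}; Cai and Low \cite{CL05,CL11} use it with mixtures. The prior in
Lemma~\ref{lblock} is the independent blocks prior, known from estimation of the
vector $\theta$ itself \cite[Chapter~8]{J}. The closest precedent of
Lemma~\ref{lpath} that we know is in \cite{CCTV}, where the first identity of its
proof appears and is then split into the three sums mentioned above. Bounding the
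effect of a few coordinates on a bounded score is a basic device of robust
statistics \cite{Huber}, and the link between that subject and sparse linear
functionals is developed in \cite{CD}. Our contribution is the resulting proof,
which invokes none of these papers. Theorem numbers of \cite{CCT} refer to its
arXiv version.

\section{Estimation of the linear functional}\label{sL}

For $\lambda\ge0$ let
\[
\hat L_\lambda=\sum_{j=1}^d y_j\one_{\{|y_j|>\sigma\lambda\}} .
\]
On $B_0(s)$ the threshold is always
\begin{equation}\label{lam}
\lambda=\sqrt{2\Lambda_s}\ \text{ if } s<\sqrt d,\qquad
\lambda=0\ \text{ if } s\ge\sqrt d .
\end{equation}
The following is Theorem~1 of \cite{CCT}, with explicit constants.

\begin{theorem}\label{tL}
Let $1\le s\le d$ and $\sigma>0$, and let $\lambda$ be given by \eqref{lam}. Then
\[
\frac{\sigma^2s^2\Lambda_s}{14}\le R_L^*(B_0(s))\le
\sup_{\theta\in B_0(s)}\E_\theta(\hat L_\lambda-L(\theta))^2
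\le 26\,\sigma^2s^2\Lambda_s .
\]
\end{theorem}

For this and all later theorems, the lower bound is proved in
Section~\ref{slow} and the upper bound in Section~\ref{sup}.

On $B_q(r)$ the role of $s$ is played by the effective sparsity
\begin{equation}\label{m}
m=\max\big\{n\in\{1,\dots,\lfloor\sqrt d\rfloor+1\}:\
\sigma n^{1/q}\sqrt{\Lambda_n}\le r\big\},\qquad \max\emptyset=0 .
\end{equation}
In the arXiv version of \cite{CCT}, $n$ ranges over all positive integers. For
$q\le1$ the sequence $n^{1/q}\sqrt{\Lambda_n}$ increases, so our restriction
changes neither the estimators nor the order of the rates. For $q>1$ it tends to
zero, so a restriction is needed for the maximum to exist. On $B_q(r)$ the
threshold is always
\begin{equation}\label{lamq}
\lambda=\sqrt{8\Lambda_m}\ \text{ if } 1\le m\le\sqrt d,\qquad
\lambda=0\ \text{ if } m>\sqrt d,\qquad \lambda=\infty\ \text{ if } m=0,
\end{equation}
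where $\lambda=\infty$ stands for the zero estimator. The next statement
corresponds to Theorems~2 and~3 of \cite{CCT}.

\begin{theorem}\label{tLq}
Let $0<q\le1$ and $r,\sigma>0$, and let $\lambda$ be given by \eqref{lamq}. Put
$\psi=\sigma^2m^2\Lambda_m$ if $m\ge1$, and $\psi=r^2$ if $m=0$. Then
\[
c\psi\le R_L^*(B_q(r))\le
\sup_{\theta\in B_q(r)}\E_\theta(\hat L_\lambda-L(\theta))^2\le C\psi .
\]
\end{theorem}

\section{Estimation of the quadratic functional}

For $\lambda\ge0$ let
\[
\hat Q_\lambda=\sum_{j=1}^d(y_j^2-\alpha\sigma^2)\one_{\{|y_j|>\sigma\lambda\}},
\qquad \alpha=\E\big(X^2\,\big|\,|X|>\lambda\big).
\]
In particular, $\hat Q_0=\sum_jy_j^2-d\sigma^2$ almost surely. The next two
statements correspond to Theorems~4--5 and~6--7 of \cite{CCT}.

\begin{theorem}\label{tQ}
Let $1\le s\le d$ and $\kappa,\sigma>0$, and let $\lambda$ be given by
\eqref{lam}. Put
\[
\Theta=B_2(\kappa)\cap B_0(s),\qquad
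\psi=\min\{\kappa^4,\max(\sigma^2\kappa^2,\sigma^4b_s^2)\}.
\]
Let $\hat Q=\hat Q_\lambda$ if $\kappa^4\ge\max(\sigma^2\kappa^2,\sigma^4b_s^2)$,
and $\hat Q=0$ otherwise. Then
\[
\frac{\psi}{126}\le R_Q^*(\Theta)\le
\sup_{\theta\in\Theta}\E_\theta(\hat Q-Q(\theta))^2\le144\,\psi .
\]
\end{theorem}

\begin{theorem}\label{tQq}
Let $0<q<2$ and $r,\sigma>0$, and let $\lambda$ be given by \eqref{lamq}. Put
$\psi=\max(\sigma^2r^2,\sigma^4b_m^2)$ if $m\ge1$, and $\psi=r^4$ if $m=0$. Then
\[
c\psi\le R_Q^*(B_q(r))\le
\sup_{\theta\in B_q(r)}\E_\theta(\hat Q_\lambda-Q(\theta))^2\le C\psi .
\]
\end{theorem}

\section{Estimation of the $\ell_2$-norm}

Let $\hat N_\lambda=\sqrt{\max(\hat Q_\lambda,0)}$. The last two statements
correspond to Theorems~8 and~9 of \cite{CCT}.

\begin{theorem}\label{tN}
Let $1\le s\le d$ and $\sigma>0$, and let $\lambda$ be given by \eqref{lam}. Then
\[
\frac{\sigma^2b_s}{42}\le R_{\sqrt Q}^*(B_0(s))\le
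\sup_{\theta\in B_0(s)}\E_\theta(\hat N_\lambda-\|\theta\|_2)^2
\le32\,\sigma^2b_s .
\]
\end{theorem}

\begin{theorem}\label{tNq}
Let $0<q<2$ and $r,\sigma>0$, and let $\lambda$ be given by \eqref{lamq}. Put
$\psi=\sigma^2b_m$ if $m\ge1$, and $\psi=r^2$ if $m=0$. Then
\[
c\psi\le R_{\sqrt Q}^*(B_q(r))\le
\sup_{\theta\in B_q(r)}\E_\theta(\hat N_\lambda-\|\theta\|_2)^2\le C\psi .
\]
\end{theorem}

\section{Proofs of the lower bounds}\label{slow}

After dividing $y,\theta,\kappa,r$ by $\sigma$, we assume in all proofs that
$\sigma=1$. Note that $\Lambda_n\ge\log2>2/3$ for $n\le\sqrt d$, and hence
$b_n>2/3$ for every $n$.

\subsection{General tools}

\begin{lemma}\label{lCS}
Let $\theta^0\in\Theta$, and let $\mu$ be a probability measure on a finite
subset of $\Theta$ on which $T=T(\theta^0)+\delta$, with $\delta\ge0$. Let $Z$
be the density of $\Pb_\mu=\int\Pb_\theta\,\mu(d\theta)$ with respect to
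$\Pb_{\theta^0}$. If $\E_{\theta^0}Z^2\le e^2$, then
$R_T^*(\Theta)\ge\delta^2/14$.
\end{lemma}

\begin{proof}
Let $\hat T$ have maximal risk $R<\infty$, and put $U=\hat T-T(\theta^0)$. By the
Cauchy--Schwarz inequality,
$\delta=\E_{\theta^0}(ZU)-\E_\mu(U-\delta)\le e\sqrt R+\sqrt R$.
Finally, $(e+1)^2<14$.
\end{proof}

\begin{lemma}\label{lblock}
Let $1\le t\le d$ be an integer and let $0<\rho\le\sqrt{\Lambda_t}$. Suppose that
$\Theta$ contains $0$ and all vectors with $t$ coordinates equal to $\rho$ and
the others zero. Then
\[
R_L^*(\Theta)\ge\frac{t^2\rho^2}{14},\qquad
R_Q^*(\Theta)\ge\frac{t^2\rho^4}{14},\qquad
R_{\sqrt Q}^*(\Theta)\ge\frac{t\rho^2}{14}.
\]
\end{lemma}

\begin{proof}
Fix disjoint sets of indices $I_1,\dots,I_t$ of size
$k=\lfloor d/t\rfloor\ge d/(2t)$. Under $\mu$, choose one index uniformly in each
set, independently, and put $\theta_j=\rho$ at the chosen indices and
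$\theta_j=0$ elsewhere. Then $L=t\rho$ and $Q=t\rho^2$ on the support of $\mu$,
and
\[
Z=\frac{d\Pb_\mu}{d\Pb_0}
=\prod_{i=1}^t\Big(\frac1k\sum_{j\in I_i}e^{\rho y_j-\rho^2/2}\Big).
\]
Under $\Pb_0$ the variables $e^{\rho y_j-\rho^2/2}$ are independent, with mean
$1$ and variance $e^{\rho^2}-1\le d/t^2$. Hence
$\E_0Z^2\le(1+d/(kt^2))^t\le(1+2/t)^t\le e^2$. Apply Lemma~\ref{lCS} with
$\theta^0=0$.
\end{proof}

\subsection{Proof of the lower bounds in Theorems~\ref{tL}, \ref{tQ} and~\ref{tN}}

For Theorem~\ref{tL}, apply Lemma~\ref{lblock} with $t=s$ and $\rho^2=\Lambda_s$.

For the other two, let $t=\min(s,\lfloor\sqrt d\rfloor)$. Then
$t\Lambda_t\ge b_s/3$, since either $t\Lambda_t=b_s$, or $b_s=\sqrt d\le2t$ and
$\Lambda_t>2/3$. Lemma~\ref{lblock} with $\rho^2=\Lambda_t$ gives the bound of
Theorem~\ref{tN}. With $\rho^2=\min(\Lambda_t,\kappa^2/t)$ it gives
$R_Q^*(\Theta)\ge\min(\kappa^4,b_s^2)/126$ for $\Theta=B_2(\kappa)\cap B_0(s)$.

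Next, put $h=\min(\kappa,1)$. Use Lemma~\ref{lCS} with
$\theta^0=(\kappa-h,0,\dots,0)$ and the point mass $\mu$ at $(\kappa,0,\dots,0)$.
Here $\E_{\theta^0}Z^2=e^{h^2}\le e$ and $\delta=h(2\kappa-h)\ge h\kappa$, so
\begin{equation}\label{two}
R_Q^*\big(B_2(\kappa)\cap B_0(1)\big)\ge\min(\kappa^4,\kappa^2)/14 .
\end{equation}
The larger of $\min(\kappa^4,b_s^2)$ and $\min(\kappa^4,\kappa^2)$ is the rate
$\psi$ of Theorem~\ref{tQ}. \qed

\subsection{Proof of the lower bounds in Theorems~\ref{tLq}, \ref{tQq} and~\ref{tNq}}

If $m=0$, then $r^2<\Lambda_1$, and we apply Lemma~\ref{lblock} with $t=1$ and
$\rho=r$. If $m\ge1$, apply it with $t=\min(m,\lfloor\sqrt d\rfloor)\ge m/2$ and
$\rho^2=\Lambda_m\le\Lambda_t$. This is allowed because $t^{1/q}\rho\le r$ by
\eqref{m}. Since $m\le2\sqrt d$, we have $\Lambda_m\ge\log(5/4)>1/5$. Thus
$t^2\rho^2\ge m^2\Lambda_m/4$ and $t\rho^2\ge b_m/10$. This yields every bound
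except the term $r^2$ in Theorem~\ref{tQq}. That term follows from \eqref{two}
with $\kappa=r$, since $B_2(r)\cap B_0(1)\subseteq B_q(r)$ and
$r^2\ge\Lambda_m>1/5$. \qed

\section{Proofs of the upper bounds}\label{sup}

Write $\nm U=(\E U^2)^{1/2}$. For a fixed $0\le\lambda<\infty$ and $p\in\{1,2\}$,
define
\[
g_1(u)=u\one_{\{|u|>\lambda\}},\qquad
g_2(u)=(u^2-\alpha)\one_{\{|u|>\lambda\}},\qquad
\Delta_p(\theta)=\sum_{j=1}^d\big(g_p(\theta_j+\xi_j)-\theta_j^p\big).
\]
Thus $\Delta_1(\theta)=\hat L_\lambda-L(\theta)$ and
$\Delta_2(\theta)=\hat Q_\lambda-Q(\theta)$, and the same noise $\xi$ is used for
all $\theta$. Both $g_1(X)$ and $g_2(X)$ are centered, so
$\nm{\Delta_p(0)}^2=d\,\E g_p(X)^2$.

\begin{lemma}\label{ltail}
We have $\alpha\le\lambda^2+2$,
\[
\E g_1(X)^2\le(\lambda^2+2)e^{-\lambda^2/2},\qquad
\E g_2(X)^2\le8e^{-\lambda^2/2},
\]
and $\E g_p(X)^4\le C(1+\lambda^4)e^{-\lambda^2/2}$ for $p=1,2$.
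\end{lemma}

\begin{proof}
The density $f(u)=(2\pi u)^{-1/2}e^{-u/2}$ of $X^2$ satisfies
$f(u+v)\le e^{-v/2}f(u)$ for $u,v>0$. Integrating over $u>0$ gives
$\Pb(X^2>v)\le e^{-v/2}$. Integrating over $u>\lambda^2$ shows that,
conditionally on $|X|>\lambda$, the excess $V=X^2-\lambda^2$ satisfies
$\Pb(V>v)\le e^{-v/2}$, and so $\E V^k\le2^kk!$. Under this conditioning,
$\alpha=\lambda^2+\E V$, $g_1(X)^2=\lambda^2+V$ and $g_2(X)=V-\E V$. Multiply the
conditional moments of $g_p(X)$ by $\Pb(|X|>\lambda)\le e^{-\lambda^2/2}$.
\end{proof}

The next lemma is the core of the argument.

\begin{lemma}\label{lpath}
If $\theta$ and $\theta'$ differ in at most $n$ coordinates, then for every
$\xi\in\mathbb R^d$,
\[
|\Delta_1(\theta)-\Delta_1(\theta')|\le2\lambda n,\qquad
|\Delta_2(\theta)-\Delta_2(\theta')-2\langle\theta-\theta',\xi\rangle|
\le(\lambda^2+2)n .
\]
\end{lemma}

\begin{proof}
With $w_p(u)=u^p-g_p(u)$ we have
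\[
\Delta_1(\theta)=\sum_j\xi_j-\sum_jw_1(\theta_j+\xi_j),\qquad
\Delta_2(\theta)=2\langle\theta,\xi\rangle+\sum_j\xi_j^2-\sum_jw_2(\theta_j+\xi_j).
\]
The function $w_1$ takes values in $[-\lambda,\lambda]$, and $w_2$ takes values
in $[0,\lambda^2+2]$.
\end{proof}

\subsection{Proof of the upper bound in Theorem~\ref{tL}}

If $s\ge\sqrt d$, then $\Delta_1(\theta)=\sum_j\xi_j$. The risk is
$d\le2s^2\Lambda_s$, because $\log(1+u)\ge u/2$ on $[0,1]$. If $s<\sqrt d$, the
choice $\lambda^2=2\Lambda_s$ gives
\begin{equation}\label{cal}
de^{-\lambda^2/2}\le s^2,\qquad \lambda^2+2\le5\Lambda_s .
\end{equation}
For $\theta\in B_0(s)$, Lemma~\ref{lpath} with $\theta'=0$ and Lemma~\ref{ltail}
now yield
\[
\nm{\Delta_1(\theta)}\le\nm{\Delta_1(0)}+2\lambda s
\le(\sqrt5+2\sqrt2)\,s\sqrt{\Lambda_s},
\]
and $(\sqrt5+2\sqrt2)^2<26$. \qed

\subsection{Proof of the upper bounds in Theorems~\ref{tQ} and~\ref{tN}}

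One decomposition controls both estimators.

\begin{lemma}\label{lroot}
Suppose that $\Delta_2(\theta)=2\langle u,\xi\rangle+W$, where $u$ is
deterministic and $\|u\|_2\le\|\theta\|_2$. Then
\[
\nm{\hat Q_\lambda-Q(\theta)}\le2\|\theta\|_2+\nm W,\qquad
\nm{\hat N_\lambda-\|\theta\|_2}\le2+\nm W^{1/2}.
\]
\end{lemma}

\begin{proof}
Put $v=\|\theta\|_2$ and write $\langle u,\xi\rangle=v\zeta$ with
$\nm\zeta\le1$. The first bound is the triangle inequality. The function
$F(x)=\sqrt{\max(x,0)}$ satisfies $|F(x)-F(x')|\le|x-x'|^{1/2}$ and
$v|F(x)-v|\le|x-v^2|$. Therefore
\[
|\hat N_\lambda-v|=|F(v^2+2v\zeta+W)-v|\le|W|^{1/2}+2|\zeta| .
\]
Take $L^2$-norms and use $\E|W|\le\nm W$.
\end{proof}

Let $\theta\in B_0(s)$ and $W=\Delta_2(\theta)-2\langle\theta,\xi\rangle$. If
$s\ge\sqrt d$, then $W=\sum_j(\xi_j^2-1)$ almost surely, and $\nm W=\sqrt{2d}$.
If $s<\sqrt d$, then Lemma~\ref{lpath} with $\theta'=0$, Lemma~\ref{ltail} and
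\eqref{cal} give
\[
\nm W\le\nm{\Delta_2(0)}+(\lambda^2+2)s\le\sqrt8\,s+5s\Lambda_s .
\]
In both cases $\nm W\le10b_s$. By Lemma~\ref{lroot}, the risk of
$\hat N_\lambda$ is at most $8+20b_s\le32b_s$. If also $\|\theta\|_2\le\kappa$,
the risk of $\hat Q_\lambda$ is at most
$(2\kappa+10b_s)^2\le144\max(\kappa^2,b_s^2)$, and the risk of the zero estimator
is at most $\kappa^4$. \qed

\medskip
This completes the proof of Theorems~\ref{tL}, \ref{tQ} and~\ref{tN}.

\subsection{Proof of the upper bounds in Theorems~\ref{tLq}, \ref{tQq} and~\ref{tNq}}

Let $\theta\in B_q(r)$. Then $\|\theta\|_2\le r$, and $|L(\theta)|\le r$ if
$q\le1$. This settles the case $m=0$. For $m>\sqrt d$ we have $\lambda=0$, and
the computations made above for $s\ge\sqrt d$ apply with $m$ in place of $s$,
since they did not use sparsity.

Let $1\le m\le\sqrt d$, so that $\lambda^2=8\Lambda_m>2$. The integer $m+1$
violates the inequality in \eqref{m}, whence
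\[
r^q\le(m+1)\Lambda_{m+1}^{q/2}\le2m(\lambda/2)^q .
\]
Define $\theta'_j=\theta_j\one_{\{|\theta_j|\le\lambda/2\}}$. Then $\theta$ and
$\theta'$ differ in at most $2m$ coordinates. For $p\in\{1,2\}$ with $p\ge q$ we
also have $\sum_j|\theta'_j|^p\le(\lambda/2)^{p-q}r^q\le m\lambda^p$. Bounding
the mean and the variance of $\Delta_p(\theta')$ by Lemma~\ref{lsmall} of the
Appendix, and using $de^{-\lambda^2/8}\le m^2$, we get
\[
\nm{\Delta_p(\theta')}\le4\sum_j|\theta'_j|^p
+\big(Cd\lambda^2e^{-\lambda^2/8}\big)^{1/2}\le Cm\lambda^p .
\]
Lemma~\ref{lpath} with $n=2m$ now gives $\nm{\Delta_1(\theta)}\le Cm\lambda$ for
$q\le1$, which proves Theorem~\ref{tLq}. It also shows that
$W=\Delta_2(\theta)-2\langle\theta-\theta',\xi\rangle$ satisfies
$\nm W\le Cm\lambda^2\le Cb_m$. Lemma~\ref{lroot} with $u=\theta-\theta'$ then
proves Theorems~\ref{tQq} and~\ref{tNq}. \qed

\section{Appendix: An auxiliary lemma}

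This lemma is needed only for the $\ell_q$-balls.

\begin{lemma}\label{lsmall}
Let $\lambda\ge1$, $|a|\le\lambda/2$ and $p\in\{1,2\}$. Then
\[
|\E g_p(a+X)|\le3|a|^p,\qquad \E g_p(a+X)^2\le C\lambda^2e^{-\lambda^2/8}.
\]
\end{lemma}

\begin{proof}
Let $Z=e^{aX-a^2/2}$, so that $\E g(a+X)=\E[g(X)Z]$ for any $g$ of polynomial
growth. We have $\E Z=1$, $\E[XZ]=a$ and $\E Z^2=e^{a^2}\le e^{\lambda^2/4}$. Put
$Z_1=Z-1$ and $Z_2=Z-1-aX$. Then $\E Z_1^2=e^{a^2}-1$ and
$\E Z_2^2=e^{a^2}-1-a^2$, so $\E Z_p^2\le a^{2p}e^{\lambda^2/4}$. Since $g_p(X)$
is centered and $g_2$ is even, $\E g_p(a+X)=\E[g_p(X)Z_p]$. The Cauchy--Schwarz
inequality and Lemma~\ref{ltail} give
\[
|\E g_p(a+X)|^2\le a^{2p}\max(\lambda^2+2,8)\,e^{-\lambda^2/4}\le8a^{2p}.
\]
In the same way,
$\E g_p(a+X)^2\le\big(\E g_p(X)^4\,\E Z^2\big)^{1/2}
\le C\lambda^2e^{-\lambda^2/8}$.
\end{proof}

\end{document}
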